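\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,bm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[A short proof of the foam and twisting inequalities]{A short proof of the foam and twisting inequalities for the upsilon invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballinger and Dunkerley recently bounded the change in the $\Upsilon$ invariant of a theta-graph under a tetrahedron move and under a full twist, and proved that both bounds are sharp for knots and graphs on the Heegaard torus. We give short proofs of these results. The constant in the first bound, which they compute with grid homology, is shown to come from a cofactor of the intersection matrix of a Heegaard diagram, and hence from a linking number. Sharpness follows by comparing the two bounds with each other, with no computation of a Floer complex.
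\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS17a} extracted from knot Floer homology \cite{OS04b,Ras03} a concordance invariant $\Upsilon_K(t)$, defined for $t\in[0,2]$. Its value at $t=1$ is sensitive to nonorientable surfaces: if a single band $b$ turns a knot $K$ into a knot $K'$, then
\[
\left|\Upsilon_{K'}(1)-\Upsilon_K(1)-\tfrac14 e(b)\right|\le \tfrac12,
\]
where $e(b)$ is the normal Euler number of the band cobordism from $K$ to $K'$. This was proved with grid diagrams in \cite{OSS17b}; Fan \cite{Fan17} later studied band moves through Heegaard triples.

Ballinger and Dunkerley \cite{BD26} extended this inequality to other values of $t$ by passing from knots to graphs. A \emph{$\Theta_n$-graph} $G\subset S^3$ has two vertices $v_-,v_+$ and edges $e_1,\dots,e_n$ running from $v_-$ to $v_+$. A \emph{coloring} is a vector $\bm t\in\R^n_{\ge0}$ whose entries sum to $2$. Alishahi \cite{Ali22} assigns a real number $\Upsilon_G=\Upsilon_G(\bm t)$ to each colored $\Theta_n$-graph, recovering the knot invariant when $n=2$.

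Draw the band $b$ as a rectangle with its vertical sides in $K$ and its horizontal sides in $K'$. Adding the horizontal midline to $K$ and the vertical midline to $K'$ produces two $\Theta_3$-graphs $G$ and $G'$, which are said to differ by a \emph{tetrahedron move}. The main result of \cite{BD26} is the following \emph{foam inequality}.

\begin{theorem}[\cite{BD26}]\label{thm:foam}
Let $0\le s\le t$ and $s+t\le2$, and color $G$ and $G'$ as in Figure~\ref{fig:move}. Then
\[
\left|\Upsilon_{G'}-\Upsilon_G-\frac s4\,e(b)\right|\le\frac s2 .
\]
\end{theorem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[thick,scale=0.95]
\draw (-1.7,1.1) node[left]{$s$} -- (-0.9,0) -- (-1.7,-1.1) node[left]{$t$};
\draw (1.7,1.1) node[right]{$t$} -- (0.9,0) -- (1.7,-1.1) node[right]{$s$};
\draw (-0.9,0) -- node[above]{\small $2-s-t$} (0.9,0);
\node at (0,-1.5) {$G$};
\begin{scope}[xshift=6.4cm]
\draw (-1.4,1.1) node[left]{$s$} -- (0,0.5) -- (1.4,1.1) node[right]{$2-t$};
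\draw (-1.4,-1.1) node[left]{$2-t$} -- (0,-0.5) -- (1.4,-1.1) node[right]{$s$};
\draw (0,-0.5) -- node[right]{\small $t-s$} (0,0.5);
\node at (0,-1.5) {$G'$};
\end{scope}
\end{tikzpicture}
\caption{A tetrahedron move. Outside the picture, both graphs consist of the same two arcs, each joining diagonally opposite ends.}\label{fig:move}
\end{figure}

A knot or $\Theta_n$-graph on the Heegaard torus can be simplified by a canonical sequence of such moves. Their trace is the \emph{Batson foam} of \cite{BD26}, which generalizes the surfaces of \cite{Bat14}; we recall it in \S~\ref{sec:polygons}.

\begin{theorem}[\cite{BD26}]\label{thm:foamSharp}
For every torus knot and every torus $\Theta_n$-graph, the bound on $\Upsilon$ obtained by applying the foam inequality along the Batson foam is attained.
\end{theorem}

The second inequality of \cite{BD26} concerns full twists and extends work of Zemke \cite{Zem19}. Put $\binom m2=m(m-1)/2$ for all $m\in\Z$, and for $\bm a\in\Z^n$ set
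\[
B(\bm a;\bm t)=\min_{k\in\Z}\ \sum_{i=1}^n\binom{a_i+k}{2}t_i .
\]

\begin{theorem}[\cite{BD26}]\label{thm:twist}
Let $G$ be a $\Theta_n$-graph, and let $G'$ be the result of a positive full twist along a disk whose algebraic intersection number with $e_i$ is $a_i$. Then $\Upsilon_{G'}(\bm t)\ge\Upsilon_G(\bm t)-B(\bm a;\bm t)$ for every coloring $\bm t$.
\end{theorem}

\begin{theorem}[\cite{BD26}]\label{thm:twistSharp}
The Euclidean algorithm builds every positive torus knot or torus $\Theta_n$-graph from a planar one by positive full twists, and equality holds in Theorem~\ref{thm:twist} at each twist.
\end{theorem}

In this note we prove all four theorems, simplifying the two long parts of the original argument.

The first is the proof of Theorem~\ref{thm:foam}. The graphs $G$ and $G'$ lie in a common $\Theta_4$-graph whose edges bound a square. As observed in \cite{BD26}, the alternating sum $\gr_\square$ of the four Maslov gradings takes only two values on a suitable Heegaard diagram, according to whether a state contains one particular intersection point. The difficulty is to find these values. In \cite[\S~8]{BD26} this is done by passing to graphs with more vertices, proving a stabilization theorem for their curved complexes by homological perturbation, and calculating Maslov indices in a grid diagram. Here we sum over all states with signs. The signed sum of $\gr_\square$ vanishes because Alexander polynomials are symmetric. The signed number of states containing the given point is, by Cramer's rule, an entry of the inverse of the matrix $(\alpha_i\cdot\beta_j)$, and this entry is the linking number of the diagonals of the square. These two facts determine the values.

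The second is sharpness. In \cite[\S~6]{BD26} the Floer complexes of torus $\Theta_4$-graphs are computed from submonoids of $\Z^2$, and both sharpness theorems are deduced from that computation. We deduce them from the two inequalities by a single induction. We neither use nor recover the stabilization theorem or the explicit complexes.

\section{Acknowledgments}

The four theorems, the square grading, and Step~2 in the proof of Proposition~\ref{prop:square} are due to Ballinger and Dunkerley. The proof of Theorem~\ref{thm:twist} is in substance their adaptation of Zemke's argument, and is included for completeness. The induction in \S~\ref{sec:sharp} and the binomial identity in it are modeled on \cite[\S~7]{BD26}; the change is that it takes only the inequalities as input. The principle that such inequalities determine an invariant on torus knots is stressed in \cite{BD26}, following Livingston \cite{Liv04} and Sato \cite{Sat24}.

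Formula \eqref{eq:maxmin} follows Livingston's description of $\Upsilon$ \cite{Liv17}. Normalizing Alexander gradings by symmetry, and reading states as terms of a determinant, are standard \cite{OS04b,Ras03,FJR11}. Our contribution is to use them to find the square grading.

\section{Heegaard Floer homology of $\Theta_n$-graphs}

We work over $\F=\Z/2\Z$. Graphs are taken up to piecewise linear ambient isotopy.

\subsection{Gradings and the $\Upsilon$ invariant}

A \emph{Heegaard diagram} $(\Sigma,\bm\alpha,\bm\beta,z_1,\dots,z_n)$ for $G$ comes from a genus-$g$ Heegaard splitting $S^3=H_\alpha\cup_\Sigma H_\beta$ in which $\Sigma$ meets each $e_i$ in one point $z_i$. The curves $\alpha_1,\dots,\alpha_g$ bound disks that miss $G$ and cut $H_\alpha$ into a ball, in which $G$ is the cone from $v_-$ to the points $z_i$. The same holds for $\beta_1,\dots,\beta_g$, $H_\beta$ and $v_+$. We orient $\Sigma$ as $\partial H_\alpha$.

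Let $C$ be the $\F$-vector space spanned by the \emph{states} $\bm x\in\mathbb T_\alpha\cap\mathbb T_\beta$, with the differential that counts all holomorphic disks of index one, ignoring basepoints. For each $i$ this is the complex $\mathrm{CF}^\infty(\Sigma,\bm\alpha,\bm\beta,z_i)$ of \cite{OS04a} with $U$ set to $1$, so $H_*(C)\cong\F$. The basepoint $z_i$ gives an absolute Maslov grading $\gr_i$ on states, normalized so that $\widehat{\mathrm{HF}}(S^3)$ lies in degree $0$. Any two states are joined by a class $\phi\in\pi_2(\bm x,\bm y)$, and
\begin{equation}\label{eq:relative}
\gr_i(\bm x)-\gr_i(\bm y)=\mu(\phi)-2n_{z_i}(\phi).
\end{equation}
As usual, the $\bm\alpha$-part of the boundary of the domain of $\phi$ runs from $\bm x$ to $\bm y$.

Put $\gr_{\bm t}=\frac12\sum_i t_i\gr_i$. Alishahi's complex \cite[\S~4]{Ali22} is freely generated by the states over a ring of long power series in a variable $w$ of degree $-1$, and a disk $\phi$ is counted with weight $w^{\sum t_in_{z_i}(\phi)}$. The largest degree of a homogeneous nontorsion homology class is $\Upsilon_G(\bm t)$, and it does not depend on the diagram. Setting $w=1$ identifies the chains of degree $d$ with the chains of $C$ supported on states with $\gr_{\bm t}\ge d$. A cycle is nontorsion exactly when its image is nonzero in $H_*(C)$. Hence
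\begin{equation}\label{eq:maxmin}
\Upsilon_G(\bm t)=\max_{\xi}\ \min_{\bm x\in\xi}\ \gr_{\bm t}(\bm x),
\end{equation}
where $\xi$ runs over the cycles generating $H_*(C)$, viewed as sets of states.

We will use three elementary properties.
\begin{enumerate}
\item[(P1)] Deleting an edge of color $0$, or merging two parallel edges and adding their colors, preserves $\Upsilon$. The first operation forgets a basepoint, and the second merges two basepoints in the same region.
\item[(P2)] A planar graph has $\Upsilon=0$, since it has a diagram with one state.
\item[(P3)] Exchanging $v_-$ and $v_+$ preserves $\Upsilon$, and mirroring negates it. Indeed, $(-\Sigma,\bm\beta,\bm\alpha)$ has the same complex and gradings, while $(-\Sigma,\bm\alpha,\bm\beta)$ has the dual complex and the opposite gradings. By linear algebra, some generating cycle is supported in $\{\gr_{\bm t}\ge d\}$ if and only if no generating cocycle is supported in $\{\gr_{\bm t}<d\}$.
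\end{enumerate}

\subsection{Signed sums over states}

Orient the curves, let $P$ be the matrix with entries $P_{ij}=\alpha_i\cdot\beta_j$, and put $\epsilon(\bm x)=(-1)^{\gr_1(\bm x)}$. Then $\sum_{\bm x}\epsilon(\bm x)=\chi(\widehat{\mathrm{HF}}(S^3))=1$.

\begin{lemma}\label{lem:sums}
\begin{enumerate}
\item[(a)] The sum $\sum_{\bm x}\epsilon(\bm x)\gr_i(\bm x)$ is independent of $i$.
\item[(b)] If $o\in\alpha_1\cap\beta_1$ is a positive intersection point, then $\sum_{\bm x\ni o}\epsilon(\bm x)=(P^{-1})_{11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i\ne1$, keeping only $z_1$ and $z_i$ gives a doubly pointed diagram for the knot $e_1\cup e_i$, with Maslov grading $\gr_1$ and Alexander grading $\frac12(\gr_1-\gr_i)$. The graded Euler characteristic of knot Floer homology is the symmetrized Alexander polynomial (\cite{OS04b}; see \cite{Zem19} for this form of the gradings). Thus
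\[
\sum_{\bm x}\epsilon(\bm x)\,T^{(\gr_1(\bm x)-\gr_i(\bm x))/2}
\]
is invariant under $T\mapsto T^{-1}$, and its derivative at $T=1$ vanishes.

(b) Give a state $\bm x=\{x_j\in\alpha_j\cap\beta_{\sigma(j)}\}$ the sign $\sgn(\bm x)=\sgn(\sigma)\prod_j\sgn(x_j)$. Up to an overall sign, both $\sgn(\bm x)$ and $\epsilon(\bm x)$ are the local intersection number of $\mathbb T_\alpha$ and $\mathbb T_\beta$ at $\bm x$; see \cite[\S~2]{FJR11}. Since $\sum\sgn(\bm x)=\det P$ and $\sum\epsilon(\bm x)=1$, we have $\epsilon(\bm x)=\sgn(\bm x)/\det P$. The sum of $\sgn(\bm x)$ over the states containing $o$ is the determinant of $P$ with its first row and column deleted. Now apply Cramer's rule.
\end{proof}

\subsection{Completing a partial diagram}

A \emph{partial diagram} for $G$ consists of handlebodies $N_-,N_+\subset S^3$, each with a complete system of meridian disks missing $G$, such that:
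\begin{itemize}
\item $E=N_-\cap N_+$ is a disjoint union of disks in $\partial N_-\cap\partial N_+$;
\item $G\subset N_-\cup N_+$, and $e_i$ meets $E$ in one point $z_i$;
\item in the ball obtained by cutting $N_\pm$ along its disks, $G$ is the cone from $v_\pm$ to the points $z_i$.
\end{itemize}
The next lemma is the usual existence argument for sutured diagrams \cite{Juh06}.

\begin{lemma}\label{lem:complete}
A partial diagram can be enlarged to a Heegaard diagram for $G$ by adding collars and $1$-handles to $N_\pm$ along $\partial N_\pm\setminus E$. The feet of the handles can be chosen to miss any finite set of curves in $\partial N_\pm$. The new $\alpha$- and $\beta$-curves are the belt circles of the handles, so they miss $E$.
\end{lemma}

\begin{proof}
The exterior of the handlebody $N_-\cup N_+$ is a connected cobordism, relative to $\partial E$, between the nonempty surfaces $\partial N_-\setminus\operatorname{int}E$ and $\partial N_+\setminus\operatorname{int}E$. It therefore has a handle decomposition consisting of $1$-handles followed by $2$-handles. Add the $1$-handles to $N_-$, and add the $2$-handles, turned upside down, to $N_+$. The feet are small disks, which can be moved off the given curves and off the existing meridians. Cutting along the cocores of the new handles returns $N_\pm$ with a collar added, so the cone condition still holds.
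\end{proof}

\section{Square gradings and the foam inequality}\label{sec:square}

\subsection{Squares and their Euler numbers}

Let $Q=\{(x,y)\in\R^2:|x|+|y|\le1\}$.

\begin{definition}
The edges $e_1,e_2,e_3,e_4$ of a $\Theta_n$-graph $G$ \emph{bound a square} if there is a map $Q\to S^3$ that sends $(0,\pm1)$ to $v_-$ and $(\pm1,0)$ to $v_+$, is otherwise an embedding, takes the side in the $i$th quadrant onto $e_i$, and takes the interior into $S^3\setminus G$.
\end{definition}

Requiring $e_1$ and $e_2$ to share a corner at $v_-$ loses nothing, because the results below are symmetric in $e_2$ and $e_4$. The diagonals of $Q$ become loops: $d_-$ passes through $v_-$ and is oriented by increasing $y$, while $d_+$ passes through $v_+$ and is oriented by increasing $x$. They meet only at the center $o$; see Figure~\ref{fig:square}. Choose positively oriented coordinates $(x,y,h)$ on $S^3$ near $o$ in which the square is $\{h=0\}$. Lower $d_-$ and raise $d_+$ slightly near $o$, and put
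\[
\ell=\lk(d_-,d_+).
\]

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.35,>=stealth]
\draw[thick] (1,0) -- (0,1) -- (-1,0) -- (0,-1) -- cycle;
\draw[red] (0,-1) -- (0,-0.09);
\draw[red,->] (0,0.09) -- (0,0.55);
\draw[red] (0,0.55) -- (0,1);
\draw[blue,->] (-1,0) -- (0.55,0);
\draw[blue] (0.55,0) -- (1,0);
\node[above] at (0,1) {$v_-$}; \node[below] at (0,-1) {$v_-$};
\node[right] at (1,0) {$v_+$}; \node[left] at (-1,0) {$v_+$};
\node at (0.66,0.66) {$e_1$}; \node at (-0.66,0.66) {$e_2$};
\node at (-0.66,-0.66) {$e_3$}; \node at (0.66,-0.66) {$e_4$};
\node[red] at (-0.2,0.42) {\small $d_-$};
\node[blue] at (0.42,-0.19) {\small $d_+$};
\begin{scope}[xshift=3.8cm]
\draw[dashed] (0,0) circle (0.9);
\draw[red,thick,->] (-1.05,0) -- (1.1,0) node[right]{$\alpha_1$};
\draw[blue,thick,->] (0,-1.05) -- (0,1.1) node[above]{$\beta_1$};
\fill (0,0) circle (1.1pt);
\node at (0.12,-0.13) {\small $o$};
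\node at (0.42,0.42) {$z_1$}; \node at (-0.42,0.42) {$z_2$};
\node at (-0.42,-0.42) {$z_3$}; \node at (0.42,-0.42) {$z_4$};
\end{scope}
\end{tikzpicture}
\caption{Left: a square and its diagonals. Right: the disk $E_0$ along which neighborhoods of the diagonals touch.}\label{fig:square}
\end{figure}

Ignore $e_5,\dots,e_n$ for the moment, and pull apart the two corners at $v_\pm$, leaving a short arc $A_\pm$ between them. The square becomes an embedded band $b$ from the knot $K_{24}=e_2\cup e_4$ to the knot $K_{13}=e_1\cup e_3$.

Whenever a band $b$ from $K$ to $K'$ lies, together with both knots, in an oriented surface $F\subset S^3$, the normal to $F$ is a nowhere zero normal field along the band cobordism. In terms of the Seifert form $V(\eta,\eta')=\lk(\eta,\eta'^{+})$ of $F$, this gives
\begin{equation}\label{eq:euler}
e(b)=V(K,K)-V(K',K').
\end{equation}
The sign convention is that of \cite{OSS17b,BD26}: the band on the Heegaard torus from the unknot to $T(2,3)$ has $e=-6$.

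In our case, thicken $A_\pm$ so that together with $Q$ they form an oriented punctured torus $F$. Up to sign, $K_{24}$ and $K_{13}$ represent $d_++d_-$ and $d_+-d_-$ in $H_1(F)$. We have $V(d_-,d_+)=\ell$. The crossing of $d_+$ over $d_-$ at $o$ is positive, so changing it gives $V(d_+,d_-)=\ell-1$. Therefore
\begin{equation}\label{eq:eulerlink}
e(b)=2V(d_-,d_+)+2V(d_+,d_-)=4\ell-2 .
\end{equation}

\subsection{The square grading}

Following \cite{BD26}, put $\gr_\square=\gr_1-\gr_2+\gr_3-\gr_4$.

\begin{proposition}\label{prop:square}
If $e_1,\dots,e_4$ bound a square, then $G$ has a Heegaard diagram in which every state satisfies $\gr_\square(\bm x)=\frac12e(b)\pm1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the diagram.} Let $N_\pm$ be a thin regular neighborhood of the union of the displaced loop $d_\pm$ with the halves of $e_5,\dots,e_n$ adjacent to $v_\pm$. These are solid tori. Choose them to touch along a disk at the midpoint of each of $e_5,\dots,e_n$, and along a small disk $E_0\subset\{h=0\}$ centered at $o$. As meridian disks take the cross-sections $\{y=0\}$ of $N_-$ and $\{x=0\}$ of $N_+$ at $o$. Their boundaries $\alpha_1$ and $\beta_1$ cross $E_0$ along the $x$-axis and the $y$-axis. Orient them by these axes, so that $o$ is a positive intersection point.

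For $i\le4$, slide $e_i$ across the $i$th quadrant of the square until it runs alongside half of $d_-$, rises through a point $z_i$ in the $i$th quadrant of $E_0$, and runs alongside half of $d_+$. This gives a partial diagram for $G$, which we complete by Lemma~\ref{lem:complete}. In $E_0$ the result is as in Figure~\ref{fig:square}.

\emph{Step 2: the two values.} Let $\iota(\bm x)$ be $1$ if $o\in\bm x$ and $0$ otherwise. For $\phi\in\pi_2(\bm x,\bm y)$, the boundary of the domain of $\phi$ leaves $o$ along $\alpha_1$ with multiplicity $n_{z_1}(\phi)-n_{z_4}(\phi)$ and arrives with multiplicity $n_{z_2}(\phi)-n_{z_3}(\phi)$. Hence
\[
n_{z_1}(\phi)-n_{z_2}(\phi)+n_{z_3}(\phi)-n_{z_4}(\phi)=\iota(\bm x)-\iota(\bm y).
\]
By \eqref{eq:relative}, there is a constant $\kappa$ with $\gr_\square(\bm x)=\kappa-2\iota(\bm x)$ for every state.

\emph{Step 3: the constant.} Multiply this equation by $\epsilon(\bm x)$ and sum over all states. By Lemma~\ref{lem:sums} we obtain
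\[
0=\kappa-2(P^{-1})_{11}.
\]
Identify $H_1(H_\alpha)$ with $\Z^g$ by intersecting with the $\alpha$-disks. Then $\beta_j$ is the $j$th column of $P$. The loop $d_-$ meets only the first $\alpha$-disk, which it crosses once in the direction of $\beta_1$ at $o$, so $d_-$ is the first basis vector. Thus $d_-$ is homologous in $H_\alpha$ to $\sum_j(P^{-1})_{j1}\beta_j$.

The loop $d_+$ lies in the interior of $H_\beta$ and meets only the first $\beta$-disk. Near $o$ that disk is $\{x=0,\ h\ge0\}$, with positive normal $\partial_x$, so $d_+$ crosses it once positively. Hence $\lk(\beta_1,d_+)=1$ and $\lk(\beta_j,d_+)=0$ for $j>1$, and
\[
\ell=\sum_j(P^{-1})_{j1}\lk(\beta_j,d_+)=(P^{-1})_{11}.
\]
So $\gr_\square(\bm x)\in\{2\ell,\,2\ell-2\}$, and \eqref{eq:eulerlink} finishes the proof.
\end{proof}

We obtain the general form of the foam inequality given in \cite[\S~4]{BD26}. Write $\bm u=(1,-1,1,-1,0,\dots,0)$.

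\begin{corollary}\label{cor:slope}
Suppose that $e_1,\dots,e_4$ bound a square, and let $b$ be the band from $e_2\cup e_4$ to $e_1\cup e_3$. Whenever $\bm t$ and $\bm t+\delta\bm u$ are colorings,
\[
\left|\Upsilon_G(\bm t+\delta\bm u)-\Upsilon_G(\bm t)-\frac\delta4\,e(b)\right|\le\frac{|\delta|}2 .
\]
\end{corollary}

\begin{proof}
We have $\gr_{\bm t+\delta\bm u}=\gr_{\bm t}+\frac\delta2\gr_\square$, so every number $\gr_{\bm t}(\bm x)$ in \eqref{eq:maxmin} changes by $\frac\delta4e(b)\pm\frac\delta2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foam}]
Since $K$ and $K'$ are both connected, the two arcs of $K$ outside $b$ join opposite corners of $b$. Identify $b$ with $Q$ so that the sides $e_1,e_3$ lie in $K$ and the arc colored $s$ joins $(\pm1,0)$. Call this arc $A_+$ and the other $A_-$. Collapsing both arcs gives a $\Theta_4$-graph $\Gamma$ whose edges bound a square.

Slide the short edge of $G$ across $b$ onto $e_2$. The edges of $G$ become $e_1\cup A_+$, $e_2$ and $A_-\cup e_3$, so $G$ is isotopic to $\Gamma\setminus e_4$. Likewise $G'$ has edges $A_-\cup e_2$, $e_3$ and $e_4\cup A_+$, and is isotopic to $\Gamma\setminus e_1$. By (P1) and (P3),
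\[
\Upsilon_G=\Upsilon_\Gamma(s,\,2-s-t,\,t,\,0),\qquad
\Upsilon_{G'}=\Upsilon_\Gamma(0,\,2-t,\,t-s,\,s).
\]
Apply Corollary~\ref{cor:slope} with $\delta=-s$, noting that the band there runs from $K'$ to $K$ and so has Euler number $-e(b)$.
\end{proof}

\section{The twisting inequality}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $c$ be the boundary of the twisting disk, so that $(-1)$-surgery on $c$ turns $G$ into $G'$. The trace $W$ of the surgery is a twice-punctured $\overline{\mathbb{C}P^2}$.

Take a partial diagram in which $N_-$ is a ball around the half of $G$ containing $v_-$, and $N_+$ is a ball around the other half, joined by a tube to a neighborhood of $c$. Let $\beta_1$ be a meridian of $c$, and let $\gamma_1$ be a $(-1)$-framed longitude meeting $\beta_1$ once. Complete the diagram by Lemma~\ref{lem:complete}, with feet missing $\beta_1\cup\gamma_1$. For $j>1$ let $\gamma_j$ be a small Hamiltonian translate of $\beta_j$. Then $(\Sigma,\bm\alpha,\bm\beta,\bm\gamma)$ is a Heegaard triple for the surgery, and $(\Sigma,\bm\alpha,\bm\gamma,z_1,\dots,z_n)$ is a diagram for $G'$; call its complex $C'$. All the $z_i$ lie in one component of $\Sigma\setminus(\bm\beta\cup\bm\gamma)$, so they single out the same top-degree state $\bm\theta\in\mathbb T_\beta\cap\mathbb T_\gamma$.

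We use three results of Ozsv\'ath--Szab\'o, each for a single basepoint $z=z_i$. Here $\psi\in\pi_2(\bm x,\bm\theta,\bm y)$ is a class of triangles and $\mathfrak s_z(\psi)\in\mathrm{Spin}^c(W)$ is its $\mathrm{Spin}^c$ structure.
\begin{enumerate}
\item For every $\mathfrak s\in\mathrm{Spin}^c(W)$, counting index-zero holomorphic triangles with $\mathfrak s_z(\psi)=\mathfrak s$ gives a quasi-isomorphism on $\mathrm{CF}^\infty$, since $W$ is a negative definite $2$-handle cobordism from $S^3$ to $S^3$ \cite[\S~9]{OS03}.
\item If $\mu(\psi)=0$, then $\gr_i(\bm y)-\gr_i(\bm x)=2n_z(\psi)+\frac14\big(c_1(\mathfrak s_z(\psi))^2+1\big)$. This is the grading formula of \cite[\S~7]{OS06} with $\chi(W)=1$ and $\sigma(W)=-1$.
\item If a triply periodic domain $\mathcal P$ represents $H\in H_2(W)$, then $\langle c_1(\mathfrak s_z(\psi)),H\rangle+2n_z(\mathcal P)$ does not depend on $z$. This is immediate from the first Chern class formula \cite[Proposition~6.3]{OS06}.
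\end{enumerate}

Choose $\mathcal P$ with boundary $\gamma_1$ plus a combination of $\alpha$- and $\beta$-curves. Then $H$ generates $H_2(W)$ and $H^2=-1$. Capping $\mathcal P$ with $\alpha$- and $\beta$-disks gives a $2$-chain in $S^3$ that is bounded by $\gamma_1$ and meets $G$ only at the basepoints. So, for a suitable orientation of $\gamma_1$,
\[
n_{z_i}(\mathcal P)-n_{z_1}(\mathcal P)=\lk(c,\,e_i-e_1)=a_i-a_1 .
\]

Fix $k\in\Z$, and let $\mathfrak s$ satisfy $\langle c_1(\mathfrak s),H\rangle=1-2(a_1+k)$. Taking $z=z_1$ and $U=1$ in (1) gives a quasi-isomorphism $f\colon C\to C'$. By (3), every class $\psi$ counted by $f$ has $\langle c_1(\mathfrak s_{z_i}(\psi)),H\rangle=1-2(a_i+k)$ for all $i$. It also has $n_{z_i}(\psi)\ge0$. So whenever $\bm y$ appears in $f(\bm x)$, (2) gives
\[
\gr_i(\bm y)-\gr_i(\bm x)\ \ge\ \frac{1-\big(1-2(a_i+k)\big)^2}{4}=-2\binom{a_i+k}{2}.
\]
Applying $f$ to a cycle that attains the maximum in \eqref{eq:maxmin} yields $\Upsilon_{G'}(\bm t)\ge\Upsilon_G(\bm t)-\sum_i\binom{a_i+k}2t_i$. Since $k$ was arbitrary, the theorem follows.
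\end{proof}

\section{Torus $\Theta$-graphs and sharpness}

\subsection{Lattice polygons and Batson foams}\label{sec:polygons}

Identify the Heegaard torus with $\R^2/\Z^2$ so that the curve of class $(p,q)$ is $T(p,q)$; its surface framing is $pq$. Let $\Pi$ be a lattice parallelogram of area $1$ or a lattice triangle of area $\frac12$. The segments from an interior point to the corners of $\Pi$ project to a $\Theta_4$- or $\Theta_3$-graph $\Theta(\Pi)$ in the torus, and we regard a coloring as a weighting of the corners. Translating $\Pi$ does not change the graph. Deleting an edge from the graph of a parallelogram leaves the graph of the triangle on the other three corners.

For $M=\begin{psmallmatrix}p&r\\q&s\end{psmallmatrix}\in\mathrm{SL}_2(\Z)$, let $\Pi_M$ have corners
\[
\lambda_1=(0,0),\quad\lambda_2=(r,s),\quad\lambda_3=(p+r,q+s),\quad\lambda_4=(p,q).
\]
Write $\Theta(M)$ for its graph and $\Upsilon_M$ for the invariant of this graph. Put
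\[
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
By the Euclidean algorithm, the matrices in $\mathrm{SL}_2(\Z)$ with nonnegative entries are exactly the words in $L$ and $R$. A torus $\Theta_n$-graph is \emph{positive} if, after merging parallel edges and relabeling, it is isotopic in the torus to a subgraph of $\Theta(M)$ for such a word. For example, $e_1\cup e_3=T(p+r,q+s)$, and every positive torus knot arises in this way.

\begin{lemma}\label{lem:classify}
Every torus $\Theta_n$-graph is positive or is the mirror of a positive one. The graph $\Theta(I)$ is planar in $S^3$.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$ and that no two edges are parallel in the torus. Then $e_1\cup e_2$ is essential, and cuts the torus into an annulus. A third edge must join the two boundary circles, and cuts the annulus into a hexagon. Any further edge must be a long diagonal of the hexagon, and two different long diagonals cross. So, after adding edges if necessary, we have a hexagon with opposite sides identified and one long diagonal. This configuration is unique up to homeomorphism of the torus. It is therefore isotopic to a linear image of $\Theta(I)$, that is, to the graph of a parallelogram.

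The sides of this parallelogram cannot have finite nonzero slopes of opposite signs, since its area would then be at least $2$. After possibly applying $(x,y)\mapsto(x,-y)$, which mirrors the graph, we can thus span it by two vectors with nonnegative coordinates. This proves the first claim.

The sides of $\Pi_I$ project to two curves bounding disks on opposite sides of the torus. A regular neighborhood of the union of these disks is a ball meeting $\Theta(I)$ in a cone. In the complementary ball, the rest of $\Theta(I)$ is a cone lying in a properly embedded disk, namely the rest of the torus. So $\Theta(I)$ is the suspension of four points in a sphere, and is planar.
\end{proof}

We record how the two kinds of move act on these graphs.

\emph{Foams.} Each face of $\Theta(M)$ in the torus is a square with $e_1$ opposite $e_3$. By \eqref{eq:euler}, its band has Euler number $(p-r)(q-s)-(p+r)(q+s)=-4qr-2$. Corollary~\ref{cor:slope} therefore says that
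\begin{equation}\label{eq:torusSlope}
\text{all slopes of $\Upsilon_M$ in the direction $\bm u$ lie in }[-qr-1,\,-qr].
\end{equation}
Let $M$ be a nonempty word, and let $M'$ be $M$ with its last letter removed. Then $M$ is obtained from $M'$ by adding one column to the other, and so:
\begin{itemize}
\item[$(*)$] the two triangles into which $\lambda_2\lambda_4$ divides $\Pi_M$ are translates of the two triangles into which $\lambda_1\lambda_3$ divides $\Pi_{M'}$.
\end{itemize}
Given a coloring of $\Theta(M)$, move it in the direction $-\bm u$ until $t_1=0$ or $t_3=0$. Use $(*)$ and (P1) to regard the result as a coloring of $\Theta(M')$, and repeat until the graph is planar. On $\Theta_3$-graphs each step is a tetrahedron move, and the successive words follow the geodesic in the Farey tree. The trace of this sequence is the Batson foam.

\emph{Twists.} The map $L$ is isotopic to a Dehn twist about the curve $(0,1)$, which bounds a disk on one side of the torus. So $\Theta(LM)$ is obtained from $\Theta(M)$ by a positive full twist along a slight enlargement of that disk. Up to a common constant, which does not affect $B$, the intersection numbers of the edges with the disk are the first coordinates of the corners. The same holds for $R$ and the second coordinates. We denote these two vectors by
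\[
\bm a_M=(0,\,r,\,p+r,\,p),\qquad \bm a'_M=(0,\,s,\,q+s,\,q).
\]

\subsection{The two bounds agree}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Let $M=\begin{psmallmatrix}p&r\\q&s\end{psmallmatrix}$ be a word in $L$ and $R$. Then:
\begin{enumerate}
\item[(i)] $\Upsilon_M$ has constant slope $-qr$ in the direction $\bm u$;
\item[(ii)] $\Upsilon_{LM}(\bm t)=\Upsilon_M(\bm t)-B(\bm a_M;\bm t)$ and $\Upsilon_{RM}(\bm t)=\Upsilon_M(\bm t)-B(\bm a'_M;\bm t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:classify} and (P2) we have $\Upsilon_I=0$, which is (i) for the empty word. We induct on length: assuming (i) for $M$ and (ii) for all shorter words, we prove (ii) for $M$ and (i) for $LM$ and $RM$. Consider
\[
D(\bm t)=\Upsilon_{LM}(\bm t)-\Upsilon_M(\bm t)+B(\bm a_M;\bm t),
\]
which is nonnegative by Theorem~\ref{thm:twist}.

First, $D$ is nonincreasing in the direction $\bm u$. The term $\Upsilon_{LM}$ has slopes at most $-(p+q)r$ by \eqref{eq:torusSlope}. The term $-\Upsilon_M$ has slope $qr$ by (i). The last term has slope $pr$, because for every $k$
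\[
\binom k2-\binom{r+k}2+\binom{p+r+k}2-\binom{p+k}2=pr .
\]

Second, $D(\bm t)=0$ if $t_1=0$ or $t_3=0$. For $M\ne I$, by $(*)$ such a coloring is supported on a translate of a triangle in $\Pi_{M'}$. Its image under $L$ is a translate of the corresponding triangle in $\Pi_{LM'}$. Translation changes none of the three terms of $D$, so the claim is (ii) for $M'$. For $M=I$, applying $(*)$ to the word $L$ shows that $\Upsilon_L(\bm t)$ is a value of $\Upsilon_I=0$, and $B(\bm a_I;\bm t)=0$ because $\bm a_I=(0,0,1,1)$.

Every coloring is reached from one with $t_1=0$ or $t_3=0$ by moving in the direction $\bm u$. Hence $D\le0$, and so $D=0$. This is the first equation of (ii), and it shows that $\Upsilon_{LM}$ has slope $-(p+q)r$, which is (i) for $LM$. The argument for $RM$ is the same, with slopes $-q(r+s)$, $qr$ and $qs$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:foamSharp} and~\ref{thm:twistSharp}]
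Merging parallel edges and adding edges of color $0$ change neither $\Upsilon$ nor $B$, so for positive graphs it suffices to treat $\Theta(M)$ with $M$ a word. Removing letters from the right of $M$ traces out the Batson foam. By (i), the upper end of \eqref{eq:torusSlope} is attained at every step, so the accumulated bound is an equality. Mirroring negates both $\Upsilon$ and the Euler numbers, so Lemma~\ref{lem:classify} gives Theorem~\ref{thm:foamSharp} for all torus graphs. Removing letters from the left of $M$ is the Euclidean algorithm and ends at the planar graph $\Theta(I)$, so (ii) gives Theorem~\ref{thm:twistSharp}.
\end{proof}

\begin{example}
For the coloring $(2-t,0,t,0)$ and coprime $m,n>0$, part (ii) reads
\[
\Upsilon_{T(m,m+n)}(t)-\Upsilon_{T(m,n)}(t)=-B\big((0,m);(2-t,t)\big).
\]
The right side does not depend on $n$, and taking $n=1$ identifies it as $\Upsilon_{T(m,m+1)}(t)$. This is the recursion of Feller--Krcatovich \cite{FK17}. For instance, it gives
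\[
\Upsilon_{T(5,7)}(\tfrac34)=\Upsilon_{T(5,6)}(\tfrac34)+2\Upsilon_{T(2,3)}(\tfrac34)=-\tfrac{23}4-\tfrac64=-\tfrac{29}4 .
\]
The Batson foam for this colored knot has three steps, with $qr=8,2,1$, in which the colors move by $\frac34,\frac12,\frac14$. Part (i) gives the same value, $-6-1-\frac14=-\frac{29}4$.
\end{example}

\end{document}
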